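\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}

\begin{document}

\title{Superposition Coding Is Within a Constant Factor of Capacity for Any Number of Less Noisy Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much is lost by superposition coding on a broadcast channel whose receivers are ranked by the less noisy order. The capacity region of a general such channel is known only for up to three receivers. We prove that, for any number of receivers and any finite alphabets, superposition coding delivers at least a fraction \(3/(7\ln 2)>0.618\) of every achievable rate vector. The argument uses the fact that the value functions of ranked receivers differ by a convex function. Under the weaker more capable order, the fraction can be of order \(1/\sqrt{k}\) with \(k\) receivers. We also obtain the exact capacity region for a new class of less noisy channels, and extend the guarantee to costly inputs and to receivers who are only partly ranked.
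\end{abstract}

\noindent\textbf{\textit{MSC Classifications:}} 94A40; 94A24; 62B15

\begin{flushright}
\textit{Le mieux est l'ennemi du bien.}\\
Voltaire, \textit{La B\'egueule}
\end{flushright}

\section{Introduction}

A sender with one channel and many listeners has an obvious plan. She ranks the listeners, gives the weakest a coarse description of her input, refines it for the next, and so on. This is superposition coding \citep{cover}. When each receiver's signal is a garbling of the previous one's, no code does better \citep{bergmans,gallager}. Garbling, however, is a demanding way to rank receivers. \citet{km} proposed a weaker ranking under which the plan can still be carried out: one receiver is \emph{less noisy} than another if it learns more about every message, however the message is mapped to an input. They found the capacity region for two such receivers, and \citet{nw} found it for three. The region for four or more is a long-standing open problem \citep[Chapter 5]{egk}. How much could a cleverer code gain? Can the gain grow with the number of receivers?

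The less noisy order has a counterpart in \citet{whitmeyer}, who compares decision problems: one agent values all information more than another exactly when the difference of their value functions is convex. A receiver can be seen as an agent who forecasts its own output, and the less noisy order is then this very comparison. Convexity survives conditioning, so it lets us exchange one receiver's observations for another's no matter what else is already known. We make such exchanges to convert an arbitrary long code into a layering of a single input.

Our main result (\(\S\)\ref{secmain}) is that the gain \textbf{cannot grow}. If a rate vector \(R\) is achievable by any code, then superposition coding achieves \(R/\kappa\), where
\[\kappa=\frac{7\ln 2}{3}<1.618 .\]
The constant does not depend on the number of receivers, the alphabets or the channel. For \(k\) receivers, the best general guarantee we can extract from earlier work is the factor \(\lceil k/3\rceil\), obtained by serving three receivers at a time.

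The constant is the product of two losses. Suppose the sender is paid a price per unit of rate by each receiver. We first round the prices down to a geometric grid and merge receivers with equal prices, which costs a factor \(2\ln 2\). We then stack the receivers' observations on top of one another, which reveals some messages too early. This leakage costs a factor \(7/6\), because whatever leaks could itself have been sold at a much higher price.

In \(\S\)\ref{secexact} we identify a new class of channels on which nothing is lost at all. It includes every four-receiver channel in which the second receiver is a garbling of the first. In \(\S\)\ref{secmc} we show that no constant guarantee survives if convexity is weakened to the more capable order. Two applications follow in \(\S\)\ref{secapp}. We stress that for general channels we determine the capacity region only up to the factor \(\kappa\), and we do not claim that \(\kappa\) is the smallest possible constant.

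\subsection{Motivating Example}

Let the input be a sign, \(X\in\{-1,1\}\). Receiver \(j\) gets a report with probability \(4^{j-k}\) and a blank otherwise. A report is correct with probability \((1+2^{-j})/2\). Thus receiver \(1\) has rare, sharp reports, and receiver \(k\) has constant, faint ones.

Let \(V_j(s)\) be minus the entropy of receiver \(j\)'s output when \(\E X=s\). Then
\[V_j''(s)=\frac{4^{-k}}{1-4^{-j}s^2},\]
which falls with \(j\). So each receiver is less noisy than the next. Yet the probability of guessing a uniform input correctly, \((1+2^{j-2k})/2\), \emph{rises} with \(j\). No receiver can simulate a weaker one.

This is what defeats the usual converse. To turn a long code into layers for one letter, one gives each receiver its message, the weaker receivers' messages, and its own view of the other letters. Layers must be nested, and these views are not. \citet{nw} get around this when there is a chain of garblings that can be wedged between the receivers. In our example there is none once \(k\geq4\).\footnote{A channel wedged between two of our receivers has the same curvature at \(s=0\) as they do. This curvature is the variance of the posterior mean under a uniform prior, which a garbling lowers unless it leaves the distribution of posteriors unchanged. All the wedged channels would therefore have the same curvature everywhere. So would receivers \(2\) and \(3\), which lie between them, and they do not.}

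Nor can we avoid the difficulty by serving three receivers at a time. Consider a second channel, in which receiver \(j\) sees the first \(2^{k-j}\) bits of the input and pays \(2^j\) per bit. Layering gives every receiver at least half of its bits and earns at least \(k2^{k-1}\). Any three receivers pay at most \(3\cdot2^k\). A guarantee that is free of \(k\) has to use many layers at once.

Our remedy is to make the views nested by brute force: each layer keeps all the views used in earlier layers. The growing pile may reveal a message before its turn. But the pile consists of the outputs of weaker receivers, and a weaker receiver is worth serving only if it pays more. A large leak would therefore point to a better way of layering the input. This bounds the leak.

\section{The Model}

A \emph{channel} \(W\) is a stochastic map from a finite input alphabet \(\mathcal X\) to a finite output alphabet. There are \(k\) receivers, with channels \(W_1,\dots,W_k\), used memorylessly. Given an input block \(X^n=(X_1,\dots,X_n)\), receiver \(j\) sees \(Y_j^n=(Y_{j,1},\dots,Y_{j,n})\). For \(T\subseteq[n]=\{1,\dots,n\}\) we write \(Y_j^T=(Y_{j,i})_{i\in T}\). All random variables inside entropies are finite-valued, and logarithms are natural.

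A code of length \(n\) and rate \(R=(R_1,\dots,R_k)\) maps independent uniform messages \(M_1,\dots,M_k\) to \(X^n\), where \(M_j\) takes at least \(e^{nR_j}\) values. The \emph{Capacity Region} \(\Ccal\) is the closure of the set of rates at which every receiver can decode its own message with vanishing probability of error. It depends only on the individual channels \(W_j\). Unless we say otherwise, we therefore take all outputs to be conditionally independent given the input. We write \(M_{>j}=(M_{j+1},\dots,M_k)\), and similarly \(M_{\geq j}\).

Associate with \(W\) an agent who announces a distribution \(p\) over outputs and is paid \(\ln p(y)\) when the output is \(y\). At belief \(\mu\) about the input, her \emph{Value Function} is
\[V_W(\mu)=\max_p\sum_{x,y}\mu(x)W(y\mid x)\ln p(y)=-H(\mu W),\]
where \(\mu W\) is the output distribution. Let \(\mu_G\) be the posterior about \(X\) given a random variable \(G\). If \(Y\) is an output of \(W\) produced with fresh noise, the agent's value for observing \(G\) is \(\E V_W(\mu_G)-V_W(\E\mu_G)=I(G;Y)\).

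\begin{definition}[Less Noisy]
We write \(W\succeq W'\), and say that \(W\) is \emph{Less Noisy} than \(W'\), if \(V_W-V_{W'}\) is convex.
\end{definition}

The original definition asks that \(I(G;Y)\geq I(G;Y')\) for every joint distribution of \((G,X)\). The two are equivalent. This is the equivalence of (i) and (iii) in Theorem 3.1 of \citet{whitmeyer}, and for these particular value functions it goes back to \citet{vandijk}. If \(W'\) is a \emph{Garbling} of \(W\), meaning \(W\) followed by another channel, then \(W\succeq W'\). Except in \(\S\)\ref{secmc} and \(\S\)\ref{secpartial}, we assume
\[W_1\succeq W_2\succeq\cdots\succeq W_k .\]

Define
\[h_j(G)=-\E V_{W_j}(\mu_G),\]
the entropy, given \(G\), of a fresh output of \(W_j\). When the input is the letter \(X_i\) of a block, we write \(h_{j,i}(G)\). This equals \(H(Y_{j,i}\mid G)\) whenever \(G\) and \(Y_{j,i}\) are conditionally independent given \(X_i\). We write \(G\subseteq G'\) if \(G\) is a function of \(G'\), in which case \(h_j(G)\geq h_j(G')\).

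\begin{definition}[Superposition]
The \emph{Superposition Region} \(\Scal\) is the closed convex hull of the vectors \(R\geq0\) such that
\[R_j\leq h_j(U_{j+1})-h_j(U_j),\qquad j=1,\dots,k,\]
for some random input \(X\) and some \(U_{k+1}\subseteq U_k\subseteq\cdots\subseteq U_1\), with \(U_{k+1}\) constant and \(X\subseteq U_1\).
\end{definition}

These are the usual bounds \(R_1\leq I(X;Y_1\mid U_2)\) and \(R_j\leq I(U_j;Y_j\mid U_{j+1})\). We use one standard coding theorem: \(\Scal\subseteq\Ccal\) whenever \(W_1\succeq\cdots\succeq W_k\). The rates are achieved by having each receiver decode the weaker receivers' layers before its own \citep{nw}. For a vector of \emph{Prices} \(\lambda\geq0\), let \(S(\lambda)=\max_{R\in\Scal}\lambda\cdot R\).

Finally, a \emph{Block Scheme} is any joint distribution of \((M_1,\dots,M_k,X^n)\). Its \emph{Revenue} is
\[J(\lambda)=\frac1n\sum_{j=1}^k\lambda_j\,I(M_j;Y_j^n\mid M_{>j}).\]

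\section{Superposition Is Nearly Optimal}\label{secmain}

We first state the main theorem and collect three tools. We then prove it for widely spaced prices, and finally remove that restriction.

\begin{theorem}\label{main}
Let \(W_1\succeq\cdots\succeq W_k\) and \(\kappa=(7\ln2)/3\). Every block scheme satisfies \(J(\lambda)\leq\kappa S(\lambda)\) for all \(\lambda\geq0\). Consequently,
\[\Scal\subseteq\Ccal\subseteq\kappa\,\Scal .\]
\end{theorem}

The first tool explains why the bound on revenue is all we need.

\begin{lemma}\label{fano}
If \(J(\lambda)\leq cS(\lambda)\) for all block schemes and all \(\lambda\geq0\), then \(\Ccal\subseteq c\,\Scal\).
\end{lemma}
\begin{proof}
Along a sequence of codes with vanishing error, independence of the messages and Fano's inequality give \(nR_j\leq I(M_j;Y_j^n\mid M_{>j})+o(n)\). Hence \(\lambda\cdot R\leq cS(\lambda)\) for all \(R\in\Ccal\) and \(\lambda\geq0\). The set \(\Scal\) is closed and convex, and it contains every nonnegative vector below one of its points. It therefore consists of the nonnegative vectors that satisfy \(\lambda\cdot R\leq S(\lambda)\) for all \(\lambda\geq0\).
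\end{proof}

The second tool is where convexity enters. It is essentially Lemma 1 of \citet{nw}. It parallels the observation that a convex difference raises the value of \emph{incremental} information \citep[Lemma 3.2]{whitmeyer}.

\begin{lemma}\label{swap}
Let \(W\succeq W'\) and \(T\subseteq[n]\). Let \(Y^T\) and \(Y'^{\,T}\) be outputs of \(W\) and \(W'\) on the letters in \(T\), produced with noise independent of \((X^n,G,B)\). Then
\[H(B\mid G,Y^T)\leq H(B\mid G,Y'^{\,T}).\]
\end{lemma}
\begin{proof}
It suffices to change one position \(i\) at a time, absorbing the outputs at the other positions into \(G\). With posteriors taken about \(X_i\),
\[H(B\mid G)-H(B\mid G,Y_i)=I(B;Y_i\mid G)=\E V_W(\mu_{G,B})-\E V_W(\mu_G),\]
and likewise for \(W'\). Since \(\E[\mu_{G,B}\mid G]=\mu_G\) and \(V_W-V_{W'}\) is convex, Jensen's inequality shows that this quantity is at least as large for \(W\) as for \(W'\).
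\end{proof}

The third tool says that the sender may sell any successive increments of information about a single input, provided that weaker receivers get the earlier ones.

\begin{lemma}\label{layer}
Let \(j_1\geq\cdots\geq j_m\) be receivers, and let \(G_1^-\subseteq G_1^+\subseteq G_2^-\subseteq\cdots\subseteq G_m^+\) be jointly distributed with an input \(X\). Then
\[\sum_{r=1}^m\lambda_{j_r}\left[h_{j_r}(G_r^-)-h_{j_r}(G_r^+)\right]\leq S(\lambda).\]
\end{lemma}
\begin{proof}
For \(j\geq2\), let \(U_j\) be the last \(G_r^+\) with \(j_r\geq j\), or a constant if there is none. Let \(U_1=(G_m^+,X)\). The increments with \(j_r=j\) occur one after another between \(U_{j+1}\) and \(U_j\). As \(h_j\) falls along the chain, they add up to at most \(h_j(U_{j+1})-h_j(U_j)\).
\end{proof}

\subsection{Widely Spaced Prices}

The heart of the paper is the following bound. It is of some interest by itself, since it shows that superposition becomes optimal in the limit as the prices move apart, uniformly in \(k\).

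\begin{proposition}\label{spaced}
Let \(q>1\), and suppose that \(\lambda_{j+1}\geq q\lambda_j\geq0\) for all \(j<k\). Then every block scheme satisfies
\[J(\lambda)\leq\left(1+\frac{1}{2(q^2-1)}\right)S(\lambda).\]
\end{proposition}

We keep the pile of observations small in two ways. Only every other receiver contributes to it, and each contributes only a random subset of its outputs. To draw the subsets, let \(t,t',\omega_1,\dots,\omega_n\) be independent and uniform on \([0,1]\), and set
\[T=\{i:\omega_i<t\},\qquad T'=\{i:\omega_i<\min(t,t')\}\subseteq T .\]
For a function \(f\) on subsets of \([n]\), write \(\partial_if(A)=f(A\cup\{i\})-f(A\setminus\{i\})\).

\begin{lemma}\label{sets}
If \(f(\emptyset)=0\), then
\[\text{\rm(a)}\quad\E\sum_{i=1}^n\partial_if(T)=f([n]),\qquad\qquad\text{\rm(b)}\quad\E\sum_{i=1}^n\partial_if(T')=2\,\E f(T).\]
\end{lemma}
\begin{proof}
See Appendix \ref{appsets}.
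\end{proof}

We may assume that \(k\) is even. Otherwise we append a receiver with a constant output, a constant message and price \(q\lambda_k\), which changes neither \(J\) nor \(S\). Call the even-numbered receivers \emph{Anchors}. It is convenient to have an extra channel \(W_0=W_1\), with its own noise and no message.

For each \(a\in\{0,2,\dots,k\}\), draw a copy \((T_a,T_a')\) of \((T,T')\), independently of everything else. Entropies below are computed for fixed sets, and \(\E\) averages over the sets. For an anchor \(a\), let
\[Z_a=Y_a^{T_a},\qquad N_a=(M_{a-1},M_a),\]
and for even \(a\geq0\) let \(Z_{>a}=(Z_{a+2},Z_{a+4},\dots,Z_k)\). Thus \(Z_{>a}\) is the pile left by the anchors weaker than \(a\), and \(N_a\) is the pair of messages that is due next. Sums over \(a\) run over anchors.

First, a single layering recovers the whole revenue, apart from what the pile leaks about each pair of messages.

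\begin{lemma}\label{pile}
If \(\lambda\) is nondecreasing, then
\[nJ(\lambda)\leq nS(\lambda)+\sum_a\lambda_a\,\E\,I(N_a;Z_{>a}\mid M_{>a}).\]
\end{lemma}
\begin{proof}
See Appendix \ref{apppile}.
\end{proof}

Second, the leaks can be sold. For a fixed distance \(d\), we hand every pair of messages to the anchor that lies \(d\) anchors further down the ranking. Shifting all the pairs by the same distance preserves their order, so the result is again a single layering. This is why the bound does not depend on \(k\).

\begin{lemma}\label{leak}
For every integer \(d\geq1\),
\[\sum_{a\leq k-2d}\lambda_{a+2d}\,\E\,I(N_a;Z_{a+2d}\mid M_{>a},Z_{>a+2d})\leq\frac n2\,S(\lambda).\]
\end{lemma}
\begin{proof}
See Appendix \ref{appleak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spaced}]
By the chain rule,
\[I(N_a;Z_{>a}\mid M_{>a})=\sum_{d\geq1:\ a+2d\leq k}I(N_a;Z_{a+2d}\mid M_{>a},Z_{>a+2d}).\]
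Moreover, \(\lambda_a\leq q^{-2d}\lambda_{a+2d}\). Lemmas \ref{pile} and \ref{leak} therefore give
\[J(\lambda)\leq S(\lambda)+\frac12\sum_{d\geq1}q^{-2d}S(\lambda)=\left(1+\frac1{2(q^2-1)}\right)S(\lambda).\qedhere\]
\end{proof}

\subsection{Arbitrary Prices}

When prices are close together, leaks cannot be sold at much of a premium. But then there is also little reason to distinguish the receivers, since the strongest of them can take over the others' messages. Rounding the prices to a randomly placed grid makes this precise.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a block scheme and a nonzero \(\lambda\geq0\). For \(u\in[0,1)\), let \(\lambda^u_j\) be the largest number of the form \(2^{u+z}\), \(z\in\mathbb Z\), that does not exceed \(\lambda_j\). If \(\lambda_j=0\), set \(\lambda_j^u=0\). When \(u\) is uniform and \(\lambda_j>0\), the number \(\log_2(\lambda_j/\lambda_j^u)\) is uniform on \([0,1)\). As \(J\) is linear in prices and \(\int_0^12^{-\theta}d\theta=1/(2\ln2)\),
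\begin{equation}\label{round}
J(\lambda)=2\ln2\int_0^1J(\lambda^u)\,du .
\end{equation}

Now fix \(u\). Let \(j_1<\cdots<j_m\) be the receivers whose rounded price is positive and strictly exceeds that of every stronger receiver, and put \(j_{m+1}=k+1\). Then \(\lambda^u_{j_{r+1}}\geq2\lambda^u_{j_r}\) for \(r<m\). Also \(\lambda_j^u\leq\lambda^u_{j_r}\) for \(j_r\leq j<j_{r+1}\), and \(\lambda_j^u=0\) for \(j<j_1\).

Merge the messages into \(\bar M_r=(M_j)_{j_r\leq j<j_{r+1}}\). The chain rule and Lemma \ref{swap} give
\[I(\bar M_r;Y_{j_r}^n\mid\bar M_{>r})=\sum_{j_r\leq j<j_{r+1}}I(M_j;Y_{j_r}^n\mid M_{>j})\geq\sum_{j_r\leq j<j_{r+1}}I(M_j;Y_j^n\mid M_{>j}).\]
So \(J(\lambda^u)\) is at most the revenue of the block scheme \((\bar M_1,\dots,\bar M_m,X^n)\) for the receivers \(j_1,\dots,j_m\) at their rounded prices. By Proposition \ref{spaced} with \(q=2\), that revenue is at most \(7/6\) times the superposition revenue for those receivers. The latter is at most \(S(\lambda)\), by Lemma \ref{layer} and \(\lambda^u\leq\lambda\).

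Hence \(J(\lambda^u)\leq\frac76S(\lambda)\) for every \(u\), and \eqref{round} gives \(J(\lambda)\leq\kappa S(\lambda)\). Lemma \ref{fano} finishes the proof.
\end{proof}

\section{When Nothing Is Lost}\label{secexact}

\citet{nw} call the receivers \(a,\dots,k\) \emph{Interleavable} if there are channels \(K_{a+1},\dots,K_k\), each a garbling of the previous one, with \(W_{j-1}\succeq K_j\succeq W_j\) for \(a<j\leq k\). They prove that \(\Ccal=\Scal\) when all \(k\) receivers are interleavable. We show that any number of stronger receivers may be placed on top of such a channel, as long as these form a chain of garblings.

\begin{theorem}\label{exact}
Let \(W_1\succeq\cdots\succeq W_k\). Suppose that for some \(a\), \(W_j\) is a garbling of \(W_{j-1}\) for \(2\leq j\leq a\), and the receivers \(a,\dots,k\) are interleavable. Then \(J(\lambda)\leq S(\lambda)\) for every block scheme and every \(\lambda\geq0\), and \(\Ccal=\Scal\).
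\end{theorem}
\begin{proof}
See Appendix \ref{appexact}.
\end{proof}

The reason is that for a garbling the difference of value functions is more than convex. Up to an affine term, it is itself the value function of a forecasting problem: predict the better output after seeing the worse one. Lemma \ref{swap} therefore applies to the difference, and the strong receivers can make do with the observations inherited from the weak ones.

Any three ranked receivers are interleavable, with both wedged channels equal to the middle receiver's. Hence:

\begin{corollary}
If \(W_j\) is a garbling of \(W_{j-1}\) for \(2\leq j\leq k-2\), then \(\Ccal=\Scal\). In particular, this holds for four less noisy receivers whenever the second is a garbling of the first.
\end{corollary}

This class is strictly larger than the interleavable one. It contains, for instance, the four-receiver channel that \citet{nw} exhibit as not interleavable.

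\section{A Weaker Comparison}\label{secmc}

Convexity of \(V_W-V_{W'}\) says that \emph{all} information is worth more to the first forecaster. We might ask only that \emph{full} information be worth more, at every prior. That is, \(I(X;Y)\geq I(X;Y')\) for every input distribution, in which case \(W\) is called \emph{More Capable} than \(W'\).

With two receivers this weaker ranking is enough for superposition coding to be optimal \citep{elgamal}. With three it is not \citep{nx}. We show that with many receivers it gives no constant guarantee. Say that a code is \emph{Nested} if each receiver \(j\) decodes all of \(M_j,\dots,M_k\), as it does under superposition coding.

\begin{proposition}\label{mc}
Let \(w\geq2\) be an integer and \(k=w^2\). There are channels \(W_1,\dots,W_k\), each more capable than the next, and a vector \(R\in\Ccal\), such that nested codes do not achieve \(\theta R\) for any \(\theta>3e/\sqrt k\).
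\end{proposition}
\begin{proof}
See Appendix \ref{appmc}.
\end{proof}

In the construction, each receiver occasionally sees a bit of its own, and much more often sees a random parity of all the bits. The parities make a stronger receiver more capable than a weaker one. They are of little help in decoding the weaker one's message, however, while the other bits remain unknown.

\section{Two Applications}\label{secapp}

\subsection{Costly Inputs}

Suppose that input \(x\) costs \(c(x)\) and that codes must have average cost at most \(\Gamma\geq\min_xc(x)\) per letter. Restrict the superposition region accordingly, to inputs with \(\E c(X)\leq\Gamma\). The restricted region remains achievable by the usual argument.

Our proofs never alter the code's inputs. They apply Lemma \ref{layer} to each letter \(X_i\) and then average over \(i\). We can instead draw \(i\) uniformly and add it to every layer. This produces a single layering with the same average revenue, and its input meets the budget.

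\begin{remark}
Theorems \ref{main} and \ref{exact} hold under an average cost constraint, with the same budget for both regions.
\end{remark}

\subsection{Partly Ranked Receivers}\label{secpartial}

Now let the channels be arbitrary, and let \(w\) be the largest number of receivers that are pairwise incomparable under \(\succeq\). Break ties between equivalent receivers by their indices. By the theorem of \citet{dilworth}, the receivers split into \(w\) chains.

If \(R\in\Ccal\), then Theorem \ref{main} applies to the restriction of \(R\) to each chain, because a block scheme allows the other messages to act as randomness in \(X^n\). The sender can devote a fraction \(1/w\) of her time to each chain.

\begin{remark}
On any broadcast channel, time sharing among \(w\) superposition codes achieves \(R/(\kappa w)\) for every \(R\in\Ccal\).
\end{remark}

The guarantee depends on the number of incomparable receivers, however many receivers there are in total. For schemes that serve one chain at a time the factor \(w\) is unavoidable, as \(w\) separate noiseless links show.

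\section{Related Work \& Discussion}

The closest paper is \citet{nw}. It contains the three-receiver capacity theorem, the interleavable class and, in essence, Lemma \ref{swap}. Our treatment of a receiver who sits between two anchors is their argument, applied with extra conditioning. Their converse requires the wedged channels to exist exactly. Ours dispenses with them and pays for the mismatch. We know of no earlier guarantee for general less noisy channels that is independent of the number of receivers.

From \citet{whitmeyer} we take the language of value functions. His comparison of decision problems by convex differences, and its consequence for incremental information, parallel the less noisy order and Lemma \ref{swap}. His paper does not consider communication. Within information theory, the convexity criterion is due to \citet{vandijk}.

Several other ingredients are borrowed. Handing weaker receivers' outputs to stronger ones is a familiar way to obtain outer bounds \citep{ozarow}, and \citet{tseyates} strengthen a receiver in a way that depends on the prices. Part (a) of Lemma \ref{sets} is the formula of \citet{owen} for the Shapley value, known in coding theory as the area theorem \citep{akt}. Rounding to a randomly shifted geometric grid is common in approximation algorithms \citep{gk}. The telescoping step in Appendix \ref{appexact} is the sum identity of \citet{ck}. The step we believe to be new is Lemma \ref{leak}, which bounds what an outer bound gives away by a shifted copy of the inner bound.

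Finally, approximate capacity theorems have been useful where exact ones are out of reach, as in \citet{etw}. They also limit what long codes can add. \citet{hll} have recently shown that, on general two-receiver channels, coding over pairs of letters can beat Marton's single-letter region. Theorem \ref{main} implies that on less noisy channels no such device, over blocks of any length, improves on superposition by more than \(62\) percent. We leave open the best constant in Theorem \ref{main}, and whether \(\sqrt k\) is the true order of the loss for more capable receivers.

\appendix

\section{Omitted Proofs}

We abbreviate \(T\setminus\{i\}\) to \(T\setminus i\).

\subsection{Lemma \ref{sets} Proof}\label{appsets}
\begin{proof}
Let \(T(s)=\{i:\omega_i<s\}\) and \(\phi(s)=\E f(T(s))\). The expectation of \(f\) is multilinear in the \(n\) inclusion probabilities, and its derivative in the \(i\)th one is the expectation of \(\partial_if\). Hence
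\[\phi'(s)=\E\sum_i\partial_if(T(s)).\]
Part (a) is the identity \(\int_0^1\phi'(s)\,ds=\phi(1)-\phi(0)=f([n])\). For part (b), \(\min(t,t')\) has density \(2(1-s)\). Integrating by parts and using \(\phi(0)=0\),
\[\int_0^12(1-s)\phi'(s)\,ds=2\int_0^1\phi(s)\,ds=2\,\E f(T).\qedhere\]
\end{proof}

\subsection{Lemma \ref{pile} Proof}\label{apppile}
\begin{proof}
Fix the sets and a position \(i\). Define
\[A_a=\bigl(M_{>a},\,Z_{>a},\,Y_a^{T_a\setminus i}\bigr)\quad(a=0,2,\dots,k),\qquad B_a=(A_a,M_a)\quad(a=2,4,\dots,k).\]
Since \(A_{a-2}\) contains \(M_{\geq a-1}\), \(Z_a\) and \(Z_{>a}\), we have
\[A_k\subseteq B_k\subseteq A_{k-2}\subseteq\cdots\subseteq B_2\subseteq A_0 .\]
Sell the increment from \(A_a\) to \(B_a\) to receiver \(a\), and the increment from \(B_a\) to \(A_{a-2}\) to receiver \(a-1\). By Lemma \ref{layer},
\begin{equation}\label{a1}\tag{A1}
\sum_a\Bigl\{\lambda_a\bigl[h_{a,i}(A_a)-h_{a,i}(B_a)\bigr]+\lambda_{a-1}\bigl[h_{a-1,i}(B_a)-h_{a-1,i}(A_{a-2})\bigr]\Bigr\}\leq S(\lambda).
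\end{equation}
We will sum this over \(i\) and average over the sets.

Let \(b\) be even, let \(j\) be a receiver, and let \(G\) be a collection of variables that depends on neither \(i\) nor \(T_b\). Condition on the other sets and apply Lemma \ref{sets}(a) to \(f(T)=H(Y_j^T\mid G)\). This gives
\begin{equation}\label{a2}\tag{A2}
\E\sum_iH\bigl(Y_{j,i}\mid G,Y_j^{T_b\setminus i}\bigr)=\E\,H(Y_j^n\mid G).
\end{equation}

Consider first an anchor \(a\). Neither \(A_a\) nor \(B_a\) involves the noise in \(Y_{a,i}\). Two uses of \eqref{a2}, with \(b=j=a\), give
\[\E\sum_i\bigl[h_{a,i}(A_a)-h_{a,i}(B_a)\bigr]=\E\,I(M_a;Y_a^n\mid M_{>a},Z_{>a}).\]

Consider next \(j=a-1\). As \(W_j\succeq W_a\), Lemma \ref{swap} gives
\[h_{j,i}(B_a)=H\bigl(Y_{j,i}\mid M_{>j},Z_{>a},Y_a^{T_a\setminus i}\bigr)\geq H\bigl(Y_{j,i}\mid M_{>j},Z_{>a},Y_j^{T_a\setminus i}\bigr).\]
Dropping \(Z_a\) from \(A_{a-2}\), and then using Lemma \ref{swap} with \(W_{a-2}\succeq W_j\), gives
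\[h_{j,i}(A_{a-2})\leq H\bigl(Y_{j,i}\mid M_{\geq j},Z_{>a},Y_{a-2}^{T_{a-2}\setminus i}\bigr)\leq H\bigl(Y_{j,i}\mid M_{\geq j},Z_{>a},Y_j^{T_{a-2}\setminus i}\bigr).\]
Apply \eqref{a2} to the first bound with \(b=a\) and to the second with \(b=a-2\). We obtain
\[\E\sum_i\bigl[h_{j,i}(B_a)-h_{j,i}(A_{a-2})\bigr]\geq\E\,I(M_j;Y_j^n\mid M_{>j},Z_{>a}).\]

Thus \eqref{a1} implies
\[\sum_a\sum_{j\in\{a-1,a\}}\lambda_j\,\E\,I(M_j;Y_j^n\mid M_{>j},Z_{>a})\leq nS(\lambda).\]
Now
\[I(M_j;Y_j^n\mid M_{>j})\leq I(M_j;Y_j^n,Z_{>a}\mid M_{>j})=I(M_j;Y_j^n\mid M_{>j},Z_{>a})+I(M_j;Z_{>a}\mid M_{>j}).\]
Finally, \(\lambda_{a-1}\leq\lambda_a\) and the chain rule give
\[\sum_{j\in\{a-1,a\}}\lambda_jI(M_j;Z_{>a}\mid M_{>j})\leq\lambda_aI(N_a;Z_{>a}\mid M_{>a}).\]
The last three displays prove the lemma.
\end{proof}

\subsection{Lemma \ref{leak} Proof}\label{appleak}
\begin{proof}
Fix \(d\), the sets and a position \(i\). For each anchor \(a\leq k-2d\), write \(l=a+2d\) and define
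\[G_a^-=\bigl(M_{>a},\,Z_{>l},\,Y_l^{T_l'\setminus i}\bigr),\qquad G_a^+=(G_a^-,N_a).\]
For \(a\geq4\), the variable \(G_{a-2}^-\) contains \(M_{\geq a-1}\), \(Z_l\) and \(Z_{>l}\). As \(T_l'\subseteq T_l\), it follows that \(G_a^+\subseteq G_{a-2}^-\). These variables therefore form a chain as \(a\) decreases. Sell the increment from \(G_a^-\) to \(G_a^+\) to receiver \(l\). By Lemma \ref{layer},
\begin{equation}\label{a3}\tag{A3}
\sum_{a\leq k-2d}\lambda_l\bigl[h_{l,i}(G_a^-)-h_{l,i}(G_a^+)\bigr]\leq S(\lambda).
\end{equation}

Let \(f_a(T)=I(N_a;Y_l^T\mid M_{>a},Z_{>l})\). This function vanishes at the empty set, and it depends only on the sets of anchors weaker than \(l\). Neither \(G_a^-\) nor \(G_a^+\) involves the noise in \(Y_{l,i}\), so the bracket in \eqref{a3} equals
\[I\bigl(N_a;Y_{l,i}\mid M_{>a},Z_{>l},Y_l^{T_l'\setminus i}\bigr)=\partial_if_a(T_l').\]
Sum \eqref{a3} over \(i\) and average over the sets. Lemma \ref{sets}(b), applied conditionally on the sets of the weaker anchors, yields
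\[2\sum_{a\leq k-2d}\lambda_l\,\E f_a(T_l)\leq nS(\lambda).\]
Since \(f_a(T_l)=I(N_a;Z_l\mid M_{>a},Z_{>l})\), this is the claim.
\end{proof}

\subsection{Theorem \ref{exact} Proof}\label{appexact}
\begin{proof}
By Lemma \ref{fano} it suffices to show that \(J(\lambda)\leq S(\lambda)\).

We may assume that \(\lambda\) is nondecreasing. To see this, let \(\bar\lambda_j=\max_{l\leq j}\lambda_l\), so that \(J(\lambda)\leq J(\bar\lambda)\). Given any layering, reassign layer \(j\) to the smallest \(l\leq j\) with \(\lambda_l=\bar\lambda_j\). This keeps the order of the receivers, and by Lemma \ref{swap} it does not lower the rate of the layer. Lemma \ref{layer} then gives \(S(\bar\lambda)\leq S(\lambda)\).

The revenue depends only on the individual channels. So at each position we may generate \(Y_1,\dots,Y_a\) by successive garblings. Independently, generate outputs \(Q_{a+1},\dots,Q_k\) of \(K_{a+1},\dots,K_k\) by successive garblings, and let \(Q_{k+1}\) be constant. Superscripts \(<i\) and \(>i\) denote the positions before and after \(i\). For each \(i\), define
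\[\begin{aligned}
G_j&=(M_{\geq j},Q_j^{<i},\dots,Q_k^{<i})&&\text{for }a<j\leq k+1,\\
G_j&=(G_{j+1},M_j,Y_j^{>i})&&\text{for }2\leq j\leq a,\\
G_1&=(G_2,X_i).
\end{aligned}\]
These variables are nested, and \(G_{k+1}\) is constant. Garbled copies add no information. Hence \(G_j\) induces the same posterior about \(X_i\) as \((M_{\geq j},Q_j^{<i})\) when \(j>a\), and the same as \((M_{\geq j},Q_{a+1}^{<i},Y_j^{>i})\) when \(2\leq j\leq a\).

The chain rule and Lemma \ref{swap}, with \(W_j\succeq K_{j+1}\) and \(K_j\succeq W_j\) respectively, give
\begin{align}
H(Y_j^n\mid M_{>j})&\leq\sum_ih_{j,i}(G_{j+1})&&\text{for }j\geq a,\label{a4}\tag{A4}\\
H(Y_j^n\mid M_{\geq j})&\geq\sum_ih_{j,i}(G_j)&&\text{for }j>a.\label{a5}\tag{A5}
\end{align}
Inequality \eqref{a5} also holds for \(j=1\), because its right side is then \(H(Y_1^n\mid X^n)\).

Now fix \(2\leq j\leq a\), and write \(A=Y_{j-1}\), \(B=Y_j\) and \(M=M_{\geq j}\). Since \(B_i\) is a garbling of \(A_i\),
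\[H(A_i\mid F)-H(B_i\mid F)=H(A_i\mid B_i,F)-H(B_i\mid A_i)\]
for any \(F\) made up of messages and outputs at other positions. Telescoping, then using this identity and Lemma \ref{swap} with \(W_{j-1}\succeq K_{a+1}\), we get
\[\begin{aligned}
H(A^n\mid M)-H(B^n\mid M)&=\sum_i\bigl[H(A_i\mid M,A^{<i},B^{>i})-H(B_i\mid M,A^{<i},B^{>i})\bigr]\\
&=\sum_i\bigl[H(A_i\mid B_i,M,A^{<i},B^{>i})-H(B_i\mid A_i)\bigr]\\
&\leq\sum_i\bigl[H(A_i\mid B_i,M,Q_{a+1}^{<i},B^{>i})-H(B_i\mid A_i)\bigr]\\
&=\sum_i\bigl[h_{j-1,i}(G_j)-h_{j,i}(G_j)\bigr].
\end{aligned}\]
Also \(H(B^n\mid M)=\sum_iH(B_i\mid M,B^{>i})\geq\sum_ih_{j,i}(G_j)\). Multiply the first inequality by \(\lambda_{j-1}\) and the second by \(-(\lambda_j-\lambda_{j-1})\leq0\), and add:
\begin{equation}\label{a6}\tag{A6}
\lambda_{j-1}H(Y_{j-1}^n\mid M_{\geq j})-\lambda_jH(Y_j^n\mid M_{\geq j})\leq\sum_i\bigl[\lambda_{j-1}h_{j-1,i}(G_j)-\lambda_jh_{j,i}(G_j)\bigr].
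\end{equation}

Each entropy in
\[nJ(\lambda)=\sum_j\lambda_j\bigl[H(Y_j^n\mid M_{>j})-H(Y_j^n\mid M_{\geq j})\bigr]\]
appears in exactly one instance of \eqref{a4}, \eqref{a5} or \eqref{a6}. Therefore, by Lemma \ref{layer},
\[nJ(\lambda)\leq\sum_i\sum_j\lambda_j\bigl[h_{j,i}(G_{j+1})-h_{j,i}(G_j)\bigr]\leq nS(\lambda).\qedhere\]
\end{proof}

\subsection{Proposition \ref{mc} Proof}\label{appmc}
\begin{proof}
The input is a vector of bits \(X=(\xi_1,\dots,\xi_k)\in\mathbb F_2^k\). A \emph{random parity} is the pair \(B=(L,L\cdot X)\), where \(L\) is uniform on \(\mathbb F_2^k\) and independent of \(X\). Set
\[c_j=\frac12\left(1-\frac1w\right)^j,\qquad p_j=\frac{c_j}{2w}.\]
Receiver \(j\) sees a random parity with probability \(c_j\), sees \(\xi_j\) with probability \(p_j\), and otherwise sees a blank. It knows which case has occurred. Thus
\[I(X;Y_j)=c_jI(X;B)+p_jH(\xi_j).\]

We first check the ranking. Let \(e_j\) be the \(j\)th unit vector. For each \(\ell\in\mathbb F_2^k\), the bit \(\xi_j\) is the sum of \(\ell\cdot X\) and \((\ell+e_j)\cdot X\). So \(H(\xi_j)\leq H(\ell\cdot X)+H((\ell+e_j)\cdot X)\), and averaging over \(\ell\) gives \(H(\xi_j)\leq2I(X;B)\). Hence
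\[I(X;Y_j)-I(X;Y_{j+1})\geq(c_j-c_{j+1}-2p_{j+1})\,I(X;B)=\frac{c_j-c_{j+1}}{w}\,I(X;B)\geq0 .\]

Using a separate erasure code on each coordinate achieves \(R_j=p_j\ln2\) for all \(j\) at once. At the prices \(\lambda_j=1/c_j\), this earns \(\lambda\cdot R=(w/2)\ln2\).

Now suppose nested codes achieve \(R'\). Split the receivers into \(w\) consecutive groups of size \(w\). For group \(r\), let \(j_r\) be its strongest member, \(\bar M_r\) its messages and \(\bar R_r\) its total rate. Let \(\tilde Y_r\) be the output of receiver \(j_r\) with every observation of \(\xi_{j_r}\) replaced by a blank.

The positions of the replaced observations carry no information about the messages, and their expected number is \(np_{j_r}\). Since receiver \(j_r\) decodes \(\bar M_r\), Fano's inequality gives
\[n\bar R_r\leq I(\bar M_r;\tilde Y_r^n\mid\bar M_{>r})+np_{j_r}\ln2+o(n).\]
The outputs \(\tilde Y_1,\dots,\tilde Y_w\) are erased versions of \(B\) and form a chain of garblings. At the prices \(1/c_{j_r}\), any layering for them earns \(\sum_rI(U_r;B\mid U_{r+1})=I(X;B)\leq\ln2\). By Theorem \ref{exact},
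\[\sum_r\frac{1}{c_{j_r}}\,I(\bar M_r;\tilde Y_r^n\mid\bar M_{>r})\leq n\ln2 .\]
It follows that \(\sum_r\bar R_r/c_{j_r}\leq\ln2+w\cdot\frac{\ln2}{2w}=\frac32\ln2\).

Within a group, prices vary by a factor of at most \((1-1/w)^{-(w-1)}<e\). So \(\lambda\cdot R'\leq\frac32e\ln2\). If \(R'=\theta R\), this forces \(\theta\leq3e/w=3e/\sqrt k\).
\end{proof}

\end{document}
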